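\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\co}{\mathrm{c}_{\mathrm{o}}^*}

\begin{document}

\title[The infinite dimensional Schur-Horn theorem]
{A short proof of the infinite dimensional Schur-Horn theorem
by block majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Schur-Horn theorem of Kaftal and
Weiss: if $\xi$ and $\eta$ decrease to $0$, then $\xi$ is the diagonal of a
positive compact operator with eigenvalue list $\eta$, equivalently $\xi=Q\eta$
with $Q$ orthostochastic, exactly when $\eta$ majorizes $\xi$ and the two
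sequences have the same finite or infinite sum. The proof rests on the
observation that, for $\eta$ of infinite support, such a majorization is the
composite of two block majorizations. The theorem therefore follows by applying
its finite dimensional version blockwise, twice. The summable and nonsummable
cases are treated together, no infinite product of matrices occurs, and for
such $\eta$ the orthogonal matrix obtained has finitely many nonzero entries in
each row and column.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

In finite dimensions, the possible diagonals of a selfadjoint matrix are
described by majorization. For nonincreasing $x,y\in\mathbb R^N$, write
$x\preccurlyeq y$ if $\sum_{j=1}^n x_j\le\sum_{j=1}^n y_j$ for all $n\le N$,
with equality for $n=N$. By the theorems of Schur \cite{Schur} and Horn
\cite{Horn}, this relation holds exactly when some real symmetric matrix has
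eigenvalues $y$ and diagonal $x$.

To state the infinite dimensional version we use the notation of \cite{KW}.
The cone of nonnegative nonincreasing sequences with limit $0$ is denoted by
$\co$. An \emph{orthogonal} matrix is a unitary matrix $U$ with real entries,
and the matrix $Q_{ij}=U_{ij}^2$ is then called \emph{orthostochastic}.

\begin{definition}\label{D:1.1}
Let $\xi,\eta\in\co$.
\begin{itemize}
\item $\xi\prec\eta$ (\emph{majorization}) means that
$\sum_{j=1}^n\xi_j\le\sum_{j=1}^n\eta_j$ for all $n$.
\item $\xi\preccurlyeq\eta$ (\emph{strong majorization}) means that
$\xi\prec\eta$ and $\varliminf_n\sum_{j=1}^n(\eta_j-\xi_j)=0$.
\item $\xi\prec_b\eta$ (\emph{block majorization}) means that $\xi\prec\eta$
and $\sum_{j=1}^n\xi_j=\sum_{j=1}^n\eta_j$ for infinitely many $n$.
\end{itemize}
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Kaftal and Weiss \cite{KW}]\label{T:1.2}
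For $\xi,\eta\in\co$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\xi\prec\eta$ and
$\sum_{j=1}^\infty\xi_j=\sum_{j=1}^\infty\eta_j$ in $[0,\infty]$.
\item[(ii)] $\xi=Q\eta$ for some orthostochastic matrix $Q$.
\item[(iii)] Some positive compact operator has eigenvalue list $\eta$ and
diagonal $\xi$.
\end{enumerate}
\end{theorem}

Condition (i) reduces to $\xi\prec\eta$ when $\xi$ is not summable, and to
$\xi\preccurlyeq\eta$ when it is. So this statement comprises
\cite[Theorems 3.9 and 5.3, Remark 5.4]{KW}.

The trace class case goes back to Gohberg and Markus \cite{GM} and to Arveson
and Kadison \cite{AK}. For the general case, Kaftal and Weiss refine a
construction of Markus \cite{Markus} to obtain an infinite product of rotations
and permutations. This product converges to a co-isometry, which they show to be
unitary under strong majorization. When strong majorization fails, they split
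$\xi$ and $\eta$ into infinitely many strongly majorized pairs of subsequences.
The splitting, carried out in \cite[Lemmas 5.1 and 5.2]{KW}, is the most
delicate part of their argument.

Later, Bownik, Jasper and Siudeja \cite{BJS} introduced
``diagonal-to-diagonal'' theorems, in which $\eta$ is assumed to be a diagonal
of the operator rather than its eigenvalue list. Bownik and Jasper proved such a
version of Theorem \ref{T:1.2} in \cite[Proposition 8.3]{BJ1}. They use it in
their recent solution \cite{BJ3} of the kernel problem left open in
\cite{KW,LW}.

The proof given here needs neither the infinite product nor the splitting, and
strong majorization plays no part in it. Suppose that (i) holds and that
$\eta_j>0$ for all $j$. There are two steps.
\begin{itemize}
\item There is a $\zeta\in\co$ with $\xi\prec_b\zeta\prec_b\eta$
(Proposition \ref{P:3.1}). The graph of the partial sums of $\zeta$ is the lower
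envelope of the corresponding graph for $\eta$ and a sparse family of tangent
lines to the graph for $\xi$.
\item One direct sum of finite orthogonal matrices changes the diagonal $\eta$
into $\zeta$, and a second one changes $\zeta$ into $\xi$
(Theorem \ref{T:4.1}).
\end{itemize}
Finitely supported $\eta$ is handled by a short direct argument
(Lemma \ref{L:4.2}).

The new ingredient is Proposition \ref{P:3.1}, which we have not found in the
literature. Its closest precedents are the following. Block majorization and its
link with direct sums of finite orthogonal matrices come from \cite{KW}. In
\cite[Proposition 7.2]{KW} (see also \cite{KW2}), intermediate sequences with
$\xi\prec_b\zeta\le\eta$ or $\xi\le\rho\prec_b\eta$ are constructed under an
additional hypothesis. In \cite[Sections 2 and 3]{BJS}, the finite theorem is
applied blockwise to a matrix that need not be diagonal, and this step is
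combined, through an intermediate sequence, with an infinite chain of rotations.
The lemmas of Section \ref{S:2} and Lemma \ref{L:4.2} are known. We include
their proofs, so that no form of the Schur-Horn theorem is assumed.

\section{Notations and preliminaries}\label{S:2}

Operators on $H=\ell^2$ are identified with their matrices in the standard basis
$\{e_i\}$. The \emph{eigenvalue list} $s(A)\in\co$ of a positive compact
operator $A$ consists of its positive eigenvalues, repeated according to
multiplicity and followed by zeros if the rank is finite. A matrix is
\emph{block orthogonal} if it is a direct sum $V_1\oplus V_2\oplus\cdots$ of
finite orthogonal matrices. For $\xi,\eta\in\co$ and integers $m\ge0$ we always
write
\[
X(m):=\sum_{j=1}^m\xi_j,\qquad Y(m):=\sum_{j=1}^m\eta_j .
\]
If $U$ is orthogonal and $Q_{ij}=U_{ij}^2$, then
\begin{equation}\label{e:1}
\text{the diagonal of } U(\diag\eta)U^* \text{ is } Q\eta .
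\end{equation}

The first lemma gives the easy direction of Theorem \ref{T:1.2}; compare
\cite[Lemma 3.1]{Markus}.

\begin{lemma}\label{L:2.1}
Let $\xi,\eta\in\co$ and $\xi=Q\eta$, where $Q$ has nonnegative entries, column
sums equal to $1$, and row sums at most $1$. Then $\xi\prec\eta$ and
$\sum_j\xi_j=\sum_j\eta_j$.
\end{lemma}

\begin{proof}
Fix $n$ and put $c_j:=\sum_{i=1}^nQ_{ij}$. Then $0\le c_j\le1$ and
$\sum_jc_j\le n$, so
\[
X(n)=\eta_n\sum_{j=1}^\infty c_j+\sum_{j=1}^\infty c_j(\eta_j-\eta_n)
\le n\eta_n+\sum_{j=1}^n(\eta_j-\eta_n)=Y(n).
\]
Since all terms are nonnegative,
$\sum_i\xi_i=\sum_j\eta_j\sum_iQ_{ij}=\sum_j\eta_j$.
\end{proof}

Next is Horn's theorem, in the form in which the initial matrix need not be
diagonal. The induction is a standard one; compare \cite{CL} and the first step
in the proof of \cite[Theorem 3.7]{KW}.

\begin{lemma}\label{L:2.2}
Let $x,y\in\mathbb R^N$ be nonincreasing with $x\preccurlyeq y$, and let $M$ be
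a selfadjoint $N\times N$ matrix with diagonal $y$. Then $OMO^*$ has diagonal
$x$ for some orthogonal matrix $O$.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial, so let $N>1$. Since $y_1\ge x_1\ge x_N\ge y_N$, there
is an $m<N$ with $y_m\ge x_1\ge y_{m+1}$. Conjugation by a rotation in the
coordinates $m,m+1$ preserves the sum of these two diagonal entries and fixes
the other diagonal entries. The rotation through $\pi/2$ interchanges the two
entries, so by continuity some rotation turns them into $x_1$ and
$y_m+y_{m+1}-x_1\in[y_{m+1},y_m]$. After a permutation of the coordinates, the
diagonal consists of $x_1$ followed by the nonincreasing vector
\[
y':=(y_1,\dots,y_{m-1},\ y_m+y_{m+1}-x_1,\ y_{m+2},\dots,y_N).
\]
For $j<m$ we have $y'_j\ge x_1\ge x_{j+1}$. For $m\le k\le N-1$ we have
\[
\sum_{j=1}^ky'_j=\sum_{j=1}^{k+1}y_j-x_1\ge\sum_{j=2}^{k+1}x_j,
\]
with equality when $k=N-1$. Hence $(x_2,\dots,x_N)\preccurlyeq y'$, and the
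induction hypothesis applies to the lower right $(N-1)\times(N-1)$ corner.
\end{proof}

Applying this block by block, as in \cite[Section 2]{BJS}, gives the following.

\begin{lemma}\label{L:2.3}
Let $\xi,\eta\in\co$ with $\xi\prec_b\eta$, and let $A$ be a bounded selfadjoint
operator with diagonal $\eta$. Then $VAV^*$ has diagonal $\xi$ for some block
orthogonal matrix $V$.
\end{lemma}

\begin{proof}
Choose $0=n_0<n_1<\cdots$ with $X(n_k)=Y(n_k)$, and let $J_k$ be the set of
integers in $(n_{k-1},n_k]$. Then
$(\xi_j)_{j\in J_k}\preccurlyeq(\eta_j)_{j\in J_k}$. Put
$A_k:=(A_{ij})_{i,j\in J_k}$. Lemma \ref{L:2.2} gives an orthogonal matrix $V_k$
such that $V_kA_kV_k^*$ has diagonal $(\xi_j)_{j\in J_k}$. For
$V:=\bigoplus_kV_k$, the matrices $V_kA_kV_k^*$ are the diagonal blocks of
$VAV^*$.
\end{proof}

\section{An intermediate sequence}\label{S:3}

The functions $X$ and $Y$ are concave, and block majorization says that their
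graphs touch infinitely often. In general they need not touch at all for
$m\ge1$. We insert between them a concave function that touches each of them
infinitely often.

\begin{proposition}\label{P:3.1}
Let $\xi,\eta\in\co$ satisfy $\xi\prec\eta$ and
$\sum_j\xi_j=\sum_j\eta_j\le\infty$, and assume that $\eta_j>0$ for all $j$.
Then $\xi\prec_b\zeta\prec_b\eta$ for some $\zeta\in\co$.
\end{proposition}

\begin{proof}
For every $m$ we have $X(m)\le Y(m)<\sum_j\eta_j=\sum_j\xi_j$. In particular,
$\xi$ has infinite support, so $\xi_n>0$ for all $n$. For $n\ge1$ consider the
tangent line
\[
L_n(m):=X(n)+(m-n)\xi_n\qquad(m=0,1,2,\dots).
\]
As $\xi$ is nonincreasing, $L_n\ge X$, and $L_n(n)=X(n)$. We claim that
\begin{equation}\label{e:2}
L_n(m)\ge Y(m)\quad\text{if either of $m,n$ is fixed and the other is large
enough.}
\end{equation}
For fixed $n$, this holds because $L_n(m)\ge m\xi_n$ and $\xi_n>0$, whereas
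$Y(m)/m\to0$. For fixed $m$, choose $k$ with $X(k)>Y(m)$. Then
\[
L_n(m)\ge L_n(k)-k\xi_n\ge X(k)-k\xi_n,
\]
and the right side exceeds $Y(m)$ for large $n$, because $\xi_n\to0$. This
proves \eqref{e:2}.

Now choose positive integers $n_1<m_1<n_2<m_2<\cdots$, in this order, so that
\begin{equation}\label{e:3}
L_{n_i}(m_k)\ge Y(m_k)\qquad\text{for all } i,k.
\end{equation}
Each new integer has to satisfy only the finitely many inequalities that pair it
with integers already chosen, and by \eqref{e:2} any large enough value will do.
Define
\[
Z(m):=\inf\{Y(m),\,L_{n_1}(m),\,L_{n_2}(m),\,\dots\}.
\]
Then $X\le Z\le Y$, and so $Z(0)=0$. We have $Z(n_i)=X(n_i)$ for all $i$ because
$L_{n_i}(n_i)=X(n_i)$, and $Z(m_k)=Y(m_k)$ for all $k$ by \eqref{e:3}.

Being an infimum of nondecreasing concave functions, $Z$ is nondecreasing and
concave. Thus $\zeta_j:=Z(j)-Z(j-1)$ is nonnegative and nonincreasing, and
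$\zeta_j\le Z(j)/j\le Y(j)/j\to0$. So $\zeta\in\co$. Its partial sums are the
values of $Z$, whence $\xi\prec_b\zeta\prec_b\eta$.
\end{proof}

\section{The Horn theorem for infinite sequences}\label{S:4}

\begin{theorem}\label{T:4.1}
Let $\xi,\eta\in\co$ satisfy $\xi\prec\eta$ and $\sum_j\xi_j=\sum_j\eta_j$, and
assume that $\eta_j>0$ for all $j$. If $A$ is a bounded selfadjoint operator
with diagonal $\eta$, then there are block orthogonal matrices $V,W$ such that
$(VW)A(VW)^*$ has diagonal $\xi$.
\end{theorem}

\begin{proof}
Take $\zeta$ from Proposition \ref{P:3.1}. Lemma \ref{L:2.3} gives first a block
orthogonal $W$ such that $WAW^*$ has diagonal $\zeta$, and then a block
orthogonal $V$ such that $V(WAW^*)V^*$ has diagonal $\xi$.
\end{proof}

It remains to treat finitely supported $\eta$. This is \cite[Lemma 2.7]{KW}, and
the idea is the same as there: use the finite theorem, then spread one diagonal
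entry over the tail of $\xi$.

\begin{lemma}\label{L:4.2}
Let $\xi,\eta\in\co$ satisfy $\xi\prec\eta$ and $\sum_j\xi_j=\sum_j\eta_j$, and
assume that $\eta$ has finite support. Then $U(\diag\eta)U^*$ has diagonal $\xi$
for some orthogonal matrix $U$.
\end{lemma}

\begin{proof}
We may assume that $\eta\ne0$. Let $\eta_r$ be its last nonzero term, and choose
$n\ge r$ with $\tau:=\sum_{j>n}\xi_j\le\eta_r$. The vectors
\[
x:=(\xi_1,\dots,\xi_n,\tau),\qquad y:=(\eta_1,\dots,\eta_{n+1})
\]
both have sum $Y(r)$. Any $k$ entries of $x$ add up to at most $Y(k)$. This is
clear for $k>r$, while for $k\le r$ their sum is at most
$\max\{X(k),X(k-1)+\tau\}\le Y(k)$. By Lemma \ref{L:2.2}, applied to the
nonincreasing rearrangement of $x$ and followed by a permutation, there is an
orthogonal matrix $O$ such that $M:=O(\diag y)O^*$ has diagonal $x$.

The corner of $(O\oplus I)(\diag\eta)(O\oplus I)^*=M\oplus0$ indexed by $i,j>n$
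is $\diag(\tau,0,0,\dots)$. Let $R$ be an infinite orthogonal matrix whose first
column is the unit vector $\big(\sqrt{\xi_{n+j}/\tau}\big)_{j\ge1}$, or let
$R=I$ if $\tau=0$. Conjugation by $I_n\oplus R$ fixes the first $n$ diagonal
entries of $M\oplus0$ and turns the $(n+j)$-th into $\tau R_{j1}^2=\xi_{n+j}$.
So $U:=(I_n\oplus R)(O\oplus I)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1.2}]
(i) $\Rightarrow$ (ii). By Theorem \ref{T:4.1} with $A=\diag\eta$, or by Lemma
\ref{L:4.2} if $\eta$ has finite support, there is an orthogonal $U$ such that
$U(\diag\eta)U^*$ has diagonal $\xi$. Now apply \eqref{e:1}.

(ii) $\Rightarrow$ (iii). If $Q_{ij}=U_{ij}^2$ with $U$ orthogonal, then by
\eqref{e:1} the operator $U(\diag\eta)U^*$ has the required properties.

(iii) $\Rightarrow$ (i). Write the operator as $\sum_j\eta_j(\cdot,v_j)v_j$ with
$\{v_j\}_{j\ge1}$ orthonormal. Then $\xi=Q\eta$, where $Q_{ij}:=|(v_j,e_i)|^2$.
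The column sums of $Q$ equal $1$ by Parseval's identity, and its row sums are at
most $1$ by Bessel's inequality. Hence Lemma \ref{L:2.1} applies.
\end{proof}

\begin{remark}\label{R:4.3}
(i) Theorem \ref{T:4.1} also gives the diagonal-to-diagonal result
\cite[Proposition 8.3]{BJ1} for bounded operators, with additional information:
the orthogonal matrix $VW$ has only finitely many nonzero entries in each row
and in each column. So when $\eta$ has infinite support, the matrix $Q$ in
Theorem \ref{T:1.2} can be chosen with this property too.

(ii) Two factors are needed in general. If $V$ is block orthogonal and
$V(\diag\eta)V^*$ has diagonal $\xi$, then $X(n)=Y(n)$ at the end of every
block. This is impossible when, for instance, $\eta_j=1/j$ and $\xi=\eta/2$.

(iii) The support hypothesis cannot be omitted from Proposition \ref{P:3.1}.
A sequence that is block majorized by a finitely supported sequence is itself
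finitely supported, so the conclusion fails for $\eta=(1,0,0,\dots)$ and
$\xi_j=2^{-j}$.
\end{remark}

\section{Diagonals of compact operators}\label{S:5}

We finish by removing the monotonicity assumption on the diagonal, which
recovers \cite[Propositions 6.4 and 6.6(ii)]{KW}. For a nonnegative sequence $d$
with limit $0$, let $d^*_n$ be its $n$-th largest term, counted with
multiplicity.

\begin{corollary}\label{C:5.1}
Let $A$ be a positive compact operator and let $d$ be a nonnegative sequence
with limit $0$.
\begin{enumerate}
\item[(i)] $d$ is the diagonal of a positive compact operator $B$ with
$s(B)=s(A)$ if and only if $d^*\prec s(A)$ and $\sum_jd_j=\tr A$.
\item[(ii)] If $A$ is injective, then $d$ is the diagonal of a unitary conjugate
of $A$ if and only if $d^*\prec s(A)$, $\sum_jd_j=\tr A$, and $d_j>0$ for all
$j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose an injection $\pi:\mathbb N\to\mathbb N$ whose range contains the support
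of $d$ and for which $d_{\pi(n)}=d^*_n$. Let $S$ be the isometry given by
$Se_n=e_{\pi(n)}$.

(i) If $C$ is positive and compact with diagonal $d^*$, then $SCS^*$ has
diagonal $d$ and $s(SCS^*)=s(C)$. Conversely, a positive compact $B$ with
diagonal $d$ annihilates every $e_i$ with $d_i=0$. Hence $B=SCS^*$, where
$C:=S^*BS$ has diagonal $d^*$. The assertion now follows from Theorem
\ref{T:1.2}.

(ii) The diagonal entries of an injective positive operator are strictly
positive, so the conditions are necessary by (i). If they hold, then $S$ is
unitary, and by Theorem \ref{T:4.1} some unitary conjugate $C$ of $\diag s(A)$
has diagonal $d^*$. Since $A$ is injective, it is unitarily equivalent to
$\diag s(A)$, and hence to $SCS^*$, which has diagonal $d$.
\end{proof}

\end{document}
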